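# Sharp bounds for quantum copying of two mixed states

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the relative error of $N\to L$ cloning of two arbitrary quantum states. Rastegin's lower bound on this error is tight for pure states and never exceeds $\eta=1-N/L$. We show that the bound is strict for every pair with a common support, and we derive a second lower bound that is sensitive to losses. As the two states approach each other, their least relative errors fill exactly the interval $[1-\sqrt{1-\eta},\sqrt\eta\,]$. For $\eta\le1/100$, the supremum of the least relative error over all pairs, overlaps and dimensions is exactly $\sqrt\eta$. It is approached by pure states sent through an erasure channel. Finally, every pair can be cloned with absolute error $O(\eta^{3/4}\sqrt{\ln(e/\eta)})$, independently of the dimension.

## I. Introduction

No device duplicates each of two distinct non-orthogonal states [1], whether they are pure or mixed [2]. Two-state key distribution [3] draws its security from this fact. On a real line the signals that reach Eve are mixed by loss and noise. Suppose she holds $N$ systems, all in the state $\rho$ or all in the state $\sigma$. For some $L>N$ she seeks a channel $\Lambda$ with
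$$
\Lambda(\rho^{\otimes N})\approx\rho^{\otimes L},\qquad \Lambda(\sigma^{\otimes N})\approx\sigma^{\otimes L}.
$$
Which pairs make her task hardest, and how hard are they?

For two pure states, Hillery and Bužek [4] bounded the absolute error, and the global fidelity was optimized in [5,6]. Rastegin [7] introduced the relative error and found its minimum for $1\to2$ cloning. He later treated many copies [8], mixed states [9] and unequal priors [10]. For equiprobable states with root fidelity $f$, these works bound the relative error from below by
$$
R_0(f)=f^N-f^L\sqrt{\frac{1-f^{2N}}{1-f^{2L}}}. \tag{1.1}
$$
Pure states attain (1.1), so no better lower bound can depend on $f$ alone. Its attainability for mixed states was raised in [9] and discussed in [10], and the same question for the global fidelity appears in [11]. These papers do not determine how far the true error can lie above (1.1).

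Other work on mixed states gives entropic restrictions [12], or treats an unknown state from a continuous family, where the error depends on the dimension [13]. Classical versions of the problem, mostly in total variation, are studied in [14,15].

We show that (1.1) misses the worst case by a square root. Put $\eta=1-N/L$. Although $R_0(f)\le\eta$ for all $f$, lossy pure states force relative errors arbitrarily close to $\sqrt\eta$. For $1\to2$ cloning of nearly identical states this is $0.707$, whereas (1.1) gives $0.293$.

We also construct cloners showing that $\sqrt\eta$ is the exact worst case. This holds for all $N<L$ in the limit $f\to1$, and it holds over all pairs without restriction when $\eta\le1/100$. In addition, we obtain a necessary condition for equality in (1.1), settle equality for qubits and for commuting states, and bound the absolute error of every pair.

All spaces have finite but arbitrary dimension. An operator on a system acts on purifications as the identity on the purifying factor. We write $P^\perp=\mathbf 1-P$, and $X^{(j)}$ for $X$ acting on the $j$th system.

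## II. Preliminary lemmas

**Definition 1.** *The root fidelity, angle and Bures distance of two states are*
$$
F(\tau,\tau')=\|\sqrt\tau\sqrt{\tau'}\|_1,\qquad \delta=\arccos F,\qquad d=\sqrt{2-2F}.
$$

Note that $\sin\delta\le d$. We use the following known facts.

* $F$ is the largest overlap of purifications, and one purification may be fixed if the purifying system is large enough [16]. Thus $d$ is the least distance between purifications.
* $F$ is multiplicative and does not decrease under channels. It equals the minimum of $\sum_i\sqrt{p_iq_i}$ over projective measurements, where $p,q$ are the outcome distributions [2,17].
* $\delta$ obeys the triangle inequality [11], and $|\mathrm{Tr}\,E(\tau-\tau')|\le\sin\delta(\tau,\tau')$ for each projector $E$ [7,9].

For $\alpha,\beta\in[0,\pi/2]$ we also have
$$
\sin\alpha+\sin\beta\ge\sin\min\{\alpha+\beta,\pi/2\}, \tag{2.1}
$$
and the inequality is strict if both angles are positive.

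The first two lemmas turn a cloning error into an observable on a single system.

**Lemma 1.** *For states $\tau,\tilde\tau$ at Bures distance $d$ there is a Hermitian $X$ with*
$$
\|X\|\le1,\qquad \mathrm{Tr}\,X(\tilde\tau-\tau)\ge d^2,\qquad \mathrm{Tr}\,\tau X^2\le d^2 .
$$
*If both states are permutation invariant, $X$ can be chosen so too.*

*Proof.* Take a measurement $\{E_i\}$ attaining the fidelity, with distributions $p,\tilde p$. Then $d^2=\sum_i(\sqrt{\tilde p_i}-\sqrt{p_i})^2$. Put $X=\sum_ix_iE_i$, where
$$
x_i=\frac{\sqrt{\tilde p_i}-\sqrt{p_i}}{\max\{\sqrt{p_i},\sqrt{\tilde p_i}\}}
$$
and $0/0=0$. Then $|x_i|\le1$ and $p_ix_i^2\le(\sqrt{\tilde p_i}-\sqrt{p_i})^2\le(\tilde p_i-p_i)x_i$. For invariant states, averaging $X$ over permutations preserves all three properties, by convexity. ∎

The next statement is the operator form of Hoeffding's projection inequality [18].

**Lemma 2.** *Let $A$ purify $\tau$, and let $Z$ be a permutation-invariant Hermitian operator on $m$ systems. Define its reduction $U$ by requiring, for all states $\omega$,*
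$$
\mathrm{Tr}\,U\omega=\mathrm{Tr}\,Z(\tau^{\otimes(m-1)}\otimes\omega)-\mathrm{Tr}\,Z\tau^{\otimes m}.
$$
*Then $\langle A,UA\rangle=0$ and $m\|UA\|^2\le\|ZA^{\otimes m}\|^2$.*

*Proof.* The first claim is the case $\omega=\tau$. It makes the vectors $U^{(j)}A^{\otimes m}$ mutually orthogonal. Each has squared norm $\|UA\|^2$, and its inner product with $ZA^{\otimes m}$ is also $\|UA\|^2$. Bessel's inequality gives the second claim. ∎

The remaining lemmas construct isometries that append an extra system.

**Lemma 3.** *Let $A,B$ be unit vectors with $\langle A,B\rangle=c\ge0$, and put $\kappa=\sqrt{(1+c)/2}$. Let $\Phi,\Psi$ purify two states of another system, on which a projective measurement $\{E_i\}$ has distributions $p,q$. There is an isometry $V$, acting on that system only, with*
$$
\|V\Phi-\Phi\otimes A\|^2+\|V\Psi-\Psi\otimes B\|^2\le4(1-\kappa)J,\qquad J=\sum_i\frac{2p_iq_i}{p_i+q_i}.
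$$

*Proof.* Take $V=\sum_iE_i\otimes\chi_i$, where $\chi_i$ is the unit vector along $p_iA+q_iB$, or any unit vector if $p_i=q_i=0$. Outcome $i$ contributes
$$
2\bigl(p_i+q_i-\|p_iA+q_iB\|\bigr)=\frac{8p_iq_i(1-\kappa^2)}{p_i+q_i+\|p_iA+q_iB\|}.
$$
Projecting onto $A+B$ shows that $\|p_iA+q_iB\|\ge\kappa(p_i+q_i)$, and the claim follows. ∎

The last lemma is needed only for the absolute error.

**Lemma 4.** *There are absolute constants $C_1,n_0$ with the following property. Let $n\ge n_0$ and $\ell=(\ln n)/n$. Let $A,B\in\mathcal K\otimes\mathcal R$ be unit vectors with $\|A-B\|^2\le2\ell$. For nonzero projectors $P,Q$ on $\mathcal K$ put $\nu=\|P^\perp A\|^2+\|Q^\perp B\|^2$. Then there are unit vectors $A'=PA'$, $B'=QB'$ and an isometry $V:\mathcal K^{\otimes n}\to\mathcal K^{\otimes n}\otimes\mathcal K\otimes\mathcal R$ such that*
$$
\|A'-A\|^2+\|B'-B\|^2\le C_1(\nu+\ell), \tag{2.2}
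$$
$$
\|VA^{\otimes n}-A^{\otimes n}\otimes A'\|^2+\|VB^{\otimes n}-B^{\otimes n}\otimes B'\|^2\le C_1(\nu+\ell/n). \tag{2.3}
$$

*Proof.* Both left sides are always at most 8. We may therefore assume that $\nu$, like $\ell$, is below a small absolute constant. The operator
$$
s=(P-Q)^2=QP^\perp+PQ^\perp
$$
commutes with $P$ and $Q$, and $sQ=QP^\perp Q$. Regard $s$ as a random variable in the state $B$. Choose an eigenvalue $\lambda$ with $\Pr(s>\lambda)\le16\ell\le\Pr(s\ge\lambda)$. The mean $\mu$ of $\min\{s,\lambda\}$ is then at least $16\ell\lambda$.

The projection $\mathbf 1_{s\le\lambda}QB$ is within squared distance $\nu+16\ell\le1/2$ of $B$. Let $B'$ be its normalization. Then
$$
\|P^\perp B'\|\le\sqrt\nu+\|A-B'\|=O(\sqrt{\nu+\ell}).
$$
Put $A'=PB'/\|PB'\|$ and $\beta=\|A'-B'\|$. We have
$$
\beta^2\le2\|P^\perp B'\|^2=2\langle B',sB'\rangle\le4\mu .
$$
In particular $\beta^2=O(\nu+\ell)$, and (2.2) holds. If $\beta=0$, take $V=\mathbf 1\otimes A'$. Assume now that $\beta>0$, so that $\lambda>0$.

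Let $S=\sum_js^{(j)}$ and $S_0=n\beta^2/8\le n\mu/2$, and let $E=\mathbf 1_{S\ge S_0}$. The Chernoff bound for the independent variables $\min\{s^{(j)},\lambda\}$ gives
$$
\|E^\perp B^{\otimes n}\|^2\le e^{-n\mu/(8\lambda)}\le n^{-2}.
$$
Put $u_j=(QP^\perp)^{(j)}$ and define
$$
a=ES^{-1}\sum_ju_j,\qquad b=ES^{-1}\sum_j(PQ^\perp)^{(j)},\qquad\text{so that}\quad a+b=E.
$$
The $u_j$ commute with $S$ and satisfy $u_j=u_j(P^\perp)^{(j)}$ and $\sum_ju_ju_j^\dagger\le S$. Hence the row operator with entries $ES^{-1}u_j$ has squared norm at most $S_0^{-1}$, and
$$
a^\dagger a\le S_0^{-1}\sum_j(P^\perp)^{(j)},\qquad aa^\dagger-a^\dagger a=ES^{-2}\sum_j[u_j,u_j^\dagger]\le S_0^{-1}.
$$
It follows that
$$
\beta^2\|a\|^2\le8,\qquad \beta^2\|aA^{\otimes n}\|^2\le8\nu,\qquad \beta^2\|a^\dagger A^{\otimes n}\|^2\le8\nu+8/n. \tag{2.4}
$$
The same estimates hold for $b$ and $B$.

Consider $T=\mathbf 1\otimes A'+a\otimes(B'-A')$. Since $\mathbf 1-a=b+E^\perp$, the left side of (2.3) with $T$ in place of $V$ is at most $16\nu+\beta^2/n^2$. The overlap $\langle A',B'\rangle$ is real, so
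$$
\mathbf 1-T^\dagger T=\tfrac12\beta^2(a+a^\dagger-2a^\dagger a)=\tfrac12\beta^2(b+b^\dagger-2b^\dagger b).
$$
Write $T=V|T|$ with $V$ an isometry. For every vector $\psi$,
$$
\|(V-T)\psi\|=\|(\mathbf 1-|T|)\psi\|\le\|(\mathbf 1-T^\dagger T)\psi\|.
$$
By (2.4), this is $O(\sqrt\nu+\beta/\sqrt n)$ for $\psi=A^{\otimes n}$ and for $\psi=B^{\otimes n}$. This proves (2.3). ∎

## III. Basic definitions

Let $f=F(\rho,\sigma)$. Orthogonal states can be cloned perfectly, so we assume $0<f<1$. A cloner is any channel $\Lambda$ from $N$ to $L$ systems, and it may depend on the pair. Let $\delta_\rho$ and $d_\rho$ be the angle and the Bures distance between $\Lambda(\rho^{\otimes N})$ and $\rho^{\otimes L}$. Define $\delta_\sigma,d_\sigma$ likewise, and put $\Delta_n=\arccos f^n$.

**Definition 2** [7,9]. *The absolute and relative errors of $\Lambda$ are*
$$
AE=\sin\delta_\rho+\sin\delta_\sigma,\qquad RE=AE/\sin\Delta_L .
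$$
*Their minima over all cloners are denoted by $AE_*$ and $RE_*$.*

The set of channels is compact, so these minima exist and are continuous in the pair.

**Definition 3.** *The worst-case relative error $W_{N,L}$ is the supremum of $RE_*$ over all pairs in all finite dimensions.*

Rastegin's argument uses the triangle inequality to obtain
$$
\delta_\rho+\delta_\sigma\ge\Delta_L-\Delta_N . \tag{3.1}
$$
With (2.1), this gives $RE_*\ge\sin(\Delta_L-\Delta_N)/\sin\Delta_L=R_0(f)$. The square root in (1.1) is at least $1-\eta$, and $f^N\le(1-\eta)f^L+\eta$ by concavity. Therefore $R_0(f)\le\eta$. Also $R_0(f)\to1-\sqrt{1-\eta}$ as $f\to1$.

For upper bounds we use the quantities
$$
k=L-N,\qquad x=-L\ln f,\qquad t=\eta x,\qquad D=d_\rho^2+d_\sigma^2 .
$$
They satisfy
$$
AE^2\le2D,\qquad RE^2\le\frac{2D}{1-e^{-2x}}. \tag{3.2}
$$

Call $k$ systems a *block*. The input contains $n=\lfloor N/k\rfloor$ whole blocks, and we put $m=n+1=\lfloor1/\eta\rfloor$. A cloner from $n$ to $m$ blocks gives an $N\to L$ cloner with the same $D$, by leaving the remaining systems alone.

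Fix purifications $A,B$ of the block states $\varrho=\rho^{\otimes k}$ and $\varsigma=\sigma^{\otimes k}$ with $\langle A,B\rangle=e^{-t}$. In Lemma 3 we then have $\kappa\ge e^{-t/4}$. So each measurement on the input yields a cloner with
$$
D\le4(1-\kappa)J\le tJ. \tag{3.3}
$$
For a measurement attaining the fidelity, $J\le\sum_i\sqrt{p_iq_i}=f^N$.

## IV. Tightest bounds

We begin with the question of when (1.1) is attained. In Theorems 1 and 2, $P$ and $Q$ project onto the supports of $\rho$ and $\sigma$.

**Theorem 1.** *If $RE_*=R_0(f)$, then*
$$
P\sigma P=f^2\rho\qquad\text{or}\qquad Q\rho Q=f^2\sigma. \tag{4.1}
$$
*In particular, $RE_*>R_0(f)$ whenever $P=Q$. For commuting states, (4.1) is also sufficient for equality. For qubits, equality holds exactly when both states are pure, or one is pure and they commute.*

*Proof.* Let $M=\rho^{-1/2}(\rho^{1/2}\sigma\rho^{1/2})^{1/2}\rho^{-1/2}$ be the operator of [2,17], with inverses taken on the support. It satisfies $M\rho M=P\sigma P$ and $\mathrm{Tr}\,\rho M=f$. Hence
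$$
g:=\mathrm{Tr}\,P\sigma=\mathrm{Tr}\,\rho M^2\ge f^2,
$$
with equality exactly when $M=fP$.

If $\Phi,\Psi$ purify $\rho^{\otimes j},\sigma^{\otimes j}$ with overlap $f^j$, then
$$
P^{\otimes j}\Psi=M^{\otimes j}\Phi. \tag{4.2}
$$
To see this, view the purifications as matrices. Maximal overlap means $\Phi^\dagger\Psi\ge0$. The square of this matrix is $\Phi^\dagger\sigma^{\otimes j}\Phi=(\Phi^\dagger M^{\otimes j}\Phi)^2$, so $\Phi^\dagger(\Psi-M^{\otimes j}\Phi)=0$.

Suppose $\Lambda$ attains (1.1). As observed in [7,10], (2.1) and (3.1) force one of the two errors to vanish. Say $\delta_\rho=0$ and $\delta_\sigma=\Delta_L-\Delta_N$. Let $V$ be an isometric dilation of $\Lambda$, and let $\Phi,\Psi$ purify the inputs with overlap $f^N$. Choose a purification $\Omega$ of $\sigma^{\otimes L}$ whose overlap with $V\Psi$ is $\cos(\Delta_L-\Delta_N)$.

The vector $V\Phi$ purifies $\rho^{\otimes L}$, so its spherical distance from $\Omega$ is at least $\Delta_L$. The triangle inequality on the unit sphere is thus saturated. Hence $\langle V\Phi,\Omega\rangle=f^L$ and
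$$
V\Psi=a\,V\Phi+b\,\Omega,\qquad a=R_0(f),\quad b=\sin\Delta_N/\sin\Delta_L. \tag{4.3}
$$
Because $\delta_\rho=0$, we have $(P^{\otimes L})^\perp VP^{\otimes N}=0$. Applying $(P^{\otimes L})^\perp$ to (4.3) gives
$$
b^2(1-g^L)\le1-g^N.
$$
The function $(1-y^L)/(1-y^N)$ is strictly increasing on $(0,1)$ and equals $b^{-2}$ at $y=f^2$. So either $g=f^2$ or $g=1$.

Suppose $g=1$. By (4.2) and (4.3), $VM^{\otimes N}=(a+bM^{\otimes L})V$ on the support of $\rho^{\otimes N}$. The distribution of $M^{\otimes N}$ in $\rho^{\otimes N}$ then equals that of $a+bM^{\otimes L}$ in $\rho^{\otimes L}$. On these supports the two operators therefore have the same set of eigenvalues.

Since $a>0$ and $g>f^2$, the extreme eigenvalues of $M$ on the support of $\rho$ satisfy $0<\lambda_-<\lambda_+$. Multiplication by $\lambda_+^{k}$ maps the spectrum of $M^{\otimes N}$ into that of $M^{\otimes L}$ and misses $\lambda_-^L$. The two spectra thus have different sizes, a contradiction. Therefore $g=f^2$, which gives $M=fP$ and (4.1).

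For commuting states, the first equality in (4.1) means $\sigma=f^2\rho+(1-f^2)\tau$ with $\tau$ orthogonal to $\rho$. Measure $P^{\otimes N}$. On outcome 1 prepare $\rho^{\otimes L}$, and otherwise prepare the normalization of $\sigma^{\otimes L}-f^{2L}\rho^{\otimes L}$. This gives $\delta_\rho=0$ and $\delta_\sigma=\Delta_L-\Delta_N$.

For qubits, sufficiency follows from this construction and from [8]. For necessity, the first equality in (4.1) forces $\rho=|0\rangle\langle0|$. Suppose $\sigma$ is invertible, and put $\gamma=\sigma_{00}-|\sigma_{01}|^2/\sigma_{11}=1/\langle0|\sigma^{-1}|0\rangle$. The largest $c$ with $\sigma^{\otimes j}\ge c\rho^{\otimes j}$ is $\gamma^j$. By (4.2) and (4.3), $V\Psi=T\Omega$ with $T=f^{-k}P^{\otimes L}+b(P^{\otimes L})^\perp$. Hence
$$
T\sigma^{\otimes L}T=\Lambda(\sigma^{\otimes N})\ge\gamma^N\rho^{\otimes L}.
$$
This implies $\gamma^L\ge\gamma^Nf^{2k}$, that is, $\gamma\ge f^2=\sigma_{00}$. So $\sigma_{01}=0$. ∎

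For example, the bound is attained for a pure state paired with the maximally mixed state. This is the pair on which the pure-state cloner was reported to fail in [9].

The next bound rests on a different obstruction. A component shared by the two inputs is mapped to a component shared by the two outputs, and that component must nearly fit inside both target supports.

**Theorem 2.** *Let $\Pi$ project onto the intersection of the supports, and put $z=\|PQ-\Pi\|<1$. For every operator $\omega\ge0$ with $\omega\le\rho$ and $\omega\le\sigma$, every cloner satisfies*
$$
\frac{AE^2}{1-z^2}+AE\ \ge\ (\mathrm{Tr}\,\omega)^N-(\mathrm{Tr}\,\Pi\rho)^L. \tag{4.4}
$$

*Proof.* Let $\xi$ be an unnormalized purification of $\Lambda(\omega^{\otimes N})$, and put $\xi'=(\Pi^{\otimes L})^\perp\xi$. Since $\Lambda(\omega^{\otimes N})\le\Lambda(\rho^{\otimes N})$,
$$
\|\xi'\|^2\ge(\mathrm{Tr}\,\omega)^N-(\mathrm{Tr}\,\Pi\rho)^L-\sin\delta_\rho .
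$$
Monotonicity of the fidelity under the measurement of $P^{\otimes L}$ gives
$$
\|(P^{\otimes L})^\perp\xi'\|^2\le\mathrm{Tr}\,(P^{\otimes L})^\perp\Lambda(\rho^{\otimes N})\le\sin^2\delta_\rho,
$$
and the same holds with $Q$ and $\sigma$.

The operator $PQ$ is the direct sum of $\Pi$ and $PQ-\Pi$, so $\|(PQ)^{\otimes L}-\Pi^{\otimes L}\|\le z$. If the vectors $P^{\otimes L}\xi'$ and $Q^{\otimes L}\xi'$ are nonzero, the angle between them is therefore at least $\arccos z$. Their angles with $\xi'$ add up to at least this much. By (2.1),
$$
AE\ge\|(P^{\otimes L})^\perp\xi'\|+\|(Q^{\otimes L})^\perp\xi'\|\ge\sqrt{1-z^2}\,\|\xi'\|.
$$
This is also true if one of the two vectors vanishes. Combining it with the bound on $\|\xi'\|^2$ gives (4.4). ∎

Consider two pure signals with overlap $z\in(0,1)$ after a line of transmissivity $q$:
$$
\rho=q|\phi\rangle\langle\phi|+(1-q)|e\rangle\langle e|,\qquad \sigma=q|\psi\rangle\langle\psi|+(1-q)|e\rangle\langle e|. \tag{4.5}
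$$
Here the vacuum $|e\rangle$ is orthogonal to both signals, and $f=1-q(1-z)$. For $q<1$ take $\omega=(1-q)|e\rangle\langle e|$. The right side of (4.4) becomes $(1-q)^N-(1-q)^L$.

For $1\to2$ cloning this gives $\liminf_{z\to1}RE_*\ge\sqrt{(1-q)/2}$, which exceeds the limit of (1.1) once the losses reach 18%. Our main theorem shows that this family is extremal.

**Theorem 3.** *Let $N<L$ and $\eta=1-N/L$.*

*(a) The limit points of $RE_*$ along sequences of pairs with $f\to1$ form exactly the interval*
$$
\bigl[\,1-\sqrt{1-\eta},\ \sqrt\eta\,\bigr].
$$
*All of them occur for the qutrit pairs (4.5).*

*(b) If $\eta\le1/100$, then $W_{N,L}=\sqrt\eta$, and $RE_*<\sqrt\eta$ for every pair.*

*(c) In all cases $\eta\le W_{N,L}^2\le\eta\exp\dfrac{3\eta^2}{2(1-\eta)}$. Moreover, $\dfrac12\le W_{1,2}^2\le\dfrac35$.*

*Proof.* (a) Equations (3.2) and (3.3), with $J\le f^N=e^{t-x}$, give for every pair
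$$
RE_*^2\le\eta\,e^{\eta x}\frac{x}{\sinh x}. \tag{4.6}
$$
Together with (1.1), this confines the limit points to the stated interval.

Given $f$ near 1, consider (4.5) with $(1-f)^{1/4}\le q\le1$ and $z=1-(1-f)/q$. All these pairs have root fidelity $f$. At $q=1$ they are pure, so $RE_*=R_0(f)$ by [8].

Now take $q=(1-f)^{1/4}$ and let $f\to1$. Then
$$
(1-q)^N-(1-q)^L\sim kq,\qquad 1-z^2\sim\frac{2(1-f)}{q},\qquad \sin^2\Delta_L\sim2L(1-f).
$$
Always preparing $\rho^{\otimes L}$ shows that $AE_*\le\sin\Delta_L=o(q)$. So (4.4) gives $AE_*^2\ge(2k-o(1))(1-f)$, that is, $RE_*^2\ge\eta-o(1)$. Continuity in $q$ supplies all intermediate values.

(b) The lower bound on $W_{N,L}$ follows from (a). For the upper bound, the function $h(x)=\ln(x^{-1}\sinh x)$ is convex with $h(0)=0$, so $h(x)/x$ increases. Also $h(0.07)\ge\ln(1+0.07^2/6)>0.0007$. Thus (4.6) gives $RE_*^2<\eta$ for $x\ge0.07$.

Let $x<0.07$. By (3.2), it is enough to find a cloner with $D<te^{-x}$. We first try a shuffling cloner, of the kind used classically in [15]. If it fails, the observables that certify its failure will supply a better measurement for Lemma 3.

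Let $G=(A+B)/(2\kappa)$, a unit vector, and put $\varepsilon=\|G-A\|=\|G-B\|$. Then $\varepsilon^2=2(1-\kappa)\le t/2$. Append a block in the state purified by $G$, and permute the $m$ blocks at random. Permutations fix both targets, so $d_\rho,d_\sigma\le\varepsilon$. We are done unless
$$
d_\rho^2+d_\sigma^2\ge te^{-x}. \tag{4.7}
$$

Assume (4.7). Apply Lemma 1 to the target $\varrho^{\otimes m}$ and the corresponding output, and reduce the resulting operator by Lemma 2. With $r=m^{-1/2}\le0.1$, we obtain a block observable $U$ such that
$$
\langle A,UA\rangle=0,\qquad \langle G,UG\rangle\ge d_\rho^2,\qquad \|UA\|\le r\varepsilon,\qquad \|U\|\le1+\varepsilon .
$$
The last bound holds because the mean subtracted in Lemma 2 has modulus at most $d_\rho$. Since $B=2\kappa G-A$ and $\|B-A\|\le2\varepsilon$,
$$
\langle B,UB\rangle=4\kappa^2\langle G,UG\rangle-4\kappa\,\mathrm{Re}\langle G-A,UA\rangle\ge4\kappa^2d_\rho^2-4r\varepsilon^2,
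$$
$$
\|UB\|\le r\varepsilon+2\varepsilon(1+\varepsilon).
$$

Exchanging the two states gives an observable $U'$ with the corresponding properties. Put $Y=U-U'$, and let $2\mu=\langle B,YB\rangle-\langle A,YA\rangle$. By (4.7) and $\kappa^2\ge e^{-t/2}$,
$$
\mu\ge2t(\kappa^2e^{-x}-r)\ge2t(1-x-t/2-r)\ge2t\cdot0.829 .
$$
Since $\varepsilon<0.019$, the variance of $Y$ in either state is at most
$$
v:=4\varepsilon^2(1+\varepsilon+r)^2\le2t\cdot1.119^2 .
$$
Using $nt\ge(1-2\eta)x\ge0.98x$, we find $n\mu^2/v\ge1.07x$.

Now use the spectral measurement of $n^{-1}\sum_jY^{(j)}$ on the input blocks. Shift its outcomes $y_i$ so that the two means are $\mp\mu$. The variances are at most $v/n$. The Schwarz inequality gives
$$
4\mu^2\le\sum_i\frac{(p_i-q_i)^2}{p_i+q_i}\,\sum_i(p_i+q_i)y_i^2\le4(1-J)\left(\mu^2+\frac vn\right).
$$
Hence $J\le(1+1.07x)^{-1}<e^{-x}$, because $e^x<1+x+x^2$ in our range. By (3.3), the resulting cloner has $D<te^{-x}$.

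(c) The lower bounds follow from (a). We have $h'(y)\ge y/(3+y)$. Indeed, the function $(3+y)(y\cosh y-\sinh y)-y^2\sinh y$ vanishes at zero and has derivative
$$
(y\cosh y-\sinh y)+(y\sinh y-y^2e^{-y})\ge0 .
$$
The function $\eta-y/(3+y)$ is convex and decreasing, and it vanishes at $y_0=3\eta/(1-\eta)$. Integrating gives $\eta x-h(x)\le\eta y_0/2$. With (4.6), this is the general upper bound.

For $1\to2$ cloning, the first inequality in (3.3) yields
$$
RE_*^2\le\frac{4f}{(1+\kappa)(1+f)(1+f^2)}.
$$
By concavity $\kappa\ge0.7+0.3f$, so the denominator is at least $1.7+2f+2f^2+2f^3$. This convex function lies above its tangent at $f=0.6$, which is $0.116+6.56f\ge20f/3$. ∎

In particular, $W_{N,N+1}=1/\sqrt{N+1}$ for all $N\ge99$, whereas (1.1) never exceeds $1/(N+1)$.

The proof of (b) also gives a sharp counterpart to the upper bounds of [11] on the global fidelity $F_G=\frac12(\cos^2\delta_\rho+\cos^2\delta_\sigma)$. Since $1-F_G\le D/2$, for $\eta\le1/100$ every pair has a cloner with
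$$
F_G>1-\tfrac14\eta\,(1-f^{2L}).
$$
The coefficient $\eta/4$ cannot be lowered, by (a) and the inequality $1-F_G\ge AE^2/4$.

Some restriction on $\eta$ is necessary in (b). Fix $N$ and distinct states with $\rho^{\otimes N}\le2\sigma^{\otimes N}$ and $\sigma^{\otimes N}\le2\rho^{\otimes N}$. There is a test separating the two targets with both error probabilities at most $f^L$. On the actual outputs, its error probabilities $\alpha,\beta$ satisfy $1-\beta\le2\alpha$ and $1-\alpha\le2\beta$, so $\sqrt\alpha+\sqrt\beta\ge1$. Monotonicity of the angle gives $\sqrt\alpha\le\sin\delta_\rho+f^{L/2}$, and likewise for $\beta$. Thus $RE_*\ge1-2f^{L/2}$, which exceeds $\sqrt{1-N/L}$ for large $L$.

Theorem 3 bounds the absolute error by a quantity of order $\sqrt\eta$. The true worst case is of smaller order.

**Theorem 4.** *There is an absolute constant $C$ such that, for every pair and all $N<L$,*
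$$
AE_*\le C\,\eta^{3/4}\sqrt{\ln(e/\eta)}.
$$

*Proof.* We may assume that $n$ exceeds any given absolute constant. Put $\ell=(\ln n)/n$. It suffices to achieve $D=O(\ell/\sqrt n)$. If $t\ge\ell$, then (3.3) gives $D\le te^{-nt}\le\ell/n$. So assume $t<\ell$, whence $\|A-B\|^2\le2\ell$.

Let $X,X'$ be permutation-invariant Hermitian contractions on $m$ blocks. Put $v=\|XA^{\otimes m}\|^2+\|X'B^{\otimes m}\|^2$ and
$$
\Gamma=2\,\mathrm{Tr}\,X\bigl(\Lambda(\varrho^{\otimes n})-\varrho^{\otimes m}\bigr)+2\,\mathrm{Tr}\,X'\bigl(\Lambda(\varsigma^{\otimes n})-\varsigma^{\otimes m}\bigr)-v .
$$
By Lemma 1, the channel $\Lambda$ followed by a random permutation has $D\le\max_{X,X'}\Gamma$. The function $\Gamma$ is continuous, affine in $\Lambda$ and concave in $(X,X')$, and both variables range over compact convex sets. By the minimax theorem [19], it is enough to achieve $\Gamma\le O(\ell/\sqrt n)$ with a channel that depends on $X,X'$.

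Let $U,U'$ be the reductions of $X+X^2/8$ and $X'+X'^2/8$, taken with respect to $\varrho$ and $\varsigma$. Then $\|U\|,\|U'\|\le2$, and Lemma 2 gives
$$
\|UA\|^2+\|U'B\|^2\le2v/n.
$$
Put $K^2=3(6+22C_1)$ and $\theta=K/\sqrt n\le1$. Apply Lemma 4 with $P=\mathbf 1_{U\le\theta}$ and $Q=\mathbf 1_{U'\le\theta}$. These projectors are nonzero because $U,U'$ have mean zero. Chebyshev's inequality gives $\nu\le2v/K^2$.

Let $\Lambda$ apply the isometry $V$ and discard $\mathcal R$. Write $\Psi=A^{\otimes n}\otimes A'$ and $\zeta=VA^{\otimes n}-\Psi$. From $2|\langle\zeta,X\Psi\rangle|\le8\|\zeta\|^2+\|X\Psi\|^2/8$ we obtain
$$
\mathrm{Tr}\,X\bigl(\Lambda(\varrho^{\otimes n})-\varrho^{\otimes m}\bigr)\le\langle A',UA'\rangle+\tfrac18\|XA^{\otimes m}\|^2+9\|\zeta\|^2 .
$$
With $\xi=A'-A$ we have $P^\perp\xi=-P^\perp A$, so
$$
\langle A',UA'\rangle=2\,\mathrm{Re}\langle\xi,UA\rangle+\langle\xi,U\xi\rangle\le\theta^{-1}\|UA\|^2+2\theta\|\xi\|^2+2\|P^\perp A\|^2 .
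$$
Add the corresponding estimates for $B$, and use (2.2), (2.3) and $\theta\le1$. The result is
$$
\frac{\Gamma+v}{2}\le\Bigl(\frac18+\frac{6+22C_1}{K^2}\Bigr)v+C_1\ell\Bigl(2\theta+\frac9n\Bigr).
$$
The coefficient of $v$ on the right is $11/24<1/2$. Hence $\Gamma\le O(\ell/\sqrt n)$. ∎

Thus, for small $\eta$, only pairs with nearly identical targets can have a relative error of order $\sqrt\eta$.

## V. Conclusion

The fidelity of two states does not determine how well they can be copied. The angle bound (1.1) describes the easiest pairs and is strict for all pairs of full rank. For nearly identical states we have found the entire range of the least relative error. When $1-N/L\le1/100$, its supremum over all pairs is exactly $\sqrt{1-N/L}$.

The extreme value is approached by weakly distinguishable pure signals after heavy loss. In the cryptographic setting, loss can therefore raise Eve's relative copying error far above the pure-state value at the same fidelity. This statement concerns the joint state of her copies and is not a security proof.

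Two gaps remain. For $1\to2$ cloning the worst case is exactly $1/\sqrt2$ as $f\to1$, but over all $f$ we have only $0.707<W_{1,2}<0.775$. For the worst-case absolute error, pure states with $f^L=1/2$ give a lower bound of order $\eta$, and we do not know whether the exponent $3/4$ in Theorem 4 can be raised to 1.

## References

[1] W. K. Wootters and W. H. Zurek, Nature **299**, 802 (1982).

[2] H. Barnum, C. M. Caves, C. A. Fuchs, R. Jozsa and B. Schumacher, Phys. Rev. Lett. **76**, 2818 (1996).

[3] C. H. Bennett, Phys. Rev. Lett. **68**, 3121 (1992).

[4] M. Hillery and V. Bužek, Phys. Rev. A **56**, 1212 (1997).

[5] D. Bruß, D. P. DiVincenzo, A. Ekert, C. A. Fuchs, C. Macchiavello and J. A. Smolin, Phys. Rev. A **57**, 2368 (1998).

[6] A. Chefles and S. M. Barnett, Phys. Rev. A **60**, 136 (1999).

[7] A. E. Rastegin, *Some bounds for quantum copying*, arXiv:quant-ph/0108014.

[8] A. E. Rastegin, Phys. Rev. A **66**, 042304 (2002); see also arXiv:quant-ph/0111085.

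[9] A. E. Rastegin, *Lower bound on the relative error of mixed-state cloning and related operations*, arXiv:quant-ph/0208159.

[10] A. E. Rastegin, *Optimal cloning with respect to the relative error*, arXiv:0906.5494.

[11] A. E. Rastegin, Phys. Rev. A **67**, 012305 (2003); *Global-fidelity limits of state-dependent cloning of mixed states*, arXiv:quant-ph/0301132.

[12] M. Lemm and M. M. Wilde, arXiv:1608.07569.

[13] M. Fanizza, D. Grinko, T. Scharnhorst and J. Spilecki, arXiv:2608.27298; S. Jeon, V. Sohn and C. Oh, arXiv:2608.24484; J. Fei and J. Wang, arXiv:2609.35986.

[14] L. Le Cam, Ann. Statist. **2**, 630 (1974); E. Mammen, Ann. Statist. **14**, 665 (1986).

[15] B. Axelrod, S. Garg, V. Sharan and G. Valiant, arXiv:1904.12053; B. Axelrod, S. Garg, Y. Han, V. Sharan and G. Valiant, arXiv:2201.04315.

[16] A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976); R. Jozsa, J. Mod. Opt. **41**, 2315 (1994).

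[17] C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. **3**, 345 (1995).

[18] W. Hoeffding, Ann. Math. Statist. **19**, 293 (1948).

[19] M. Sion, Pacific J. Math. **8**, 171 (1958).
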